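\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sres}{sres}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

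\begin{document}
\title{\bf Orbit closures in the (cyclic) enhanced nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellamy and Boos labelled the orbits in the enhanced cyclic nilpotent cone by pairs consisting of a partition and a multipartition. We strengthen their bijection to an isomorphism of partially ordered sets. We also give explicit generators for the ideal of every orbit closure, and prove that every orbit closure is normal and Cohen--Macaulay, with rational singularities. For the usual enhanced nilpotent cone, this proves the normality conjecture of Achar, Henderson and Jones.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\ell\ge1$ and a finite-dimensional complex vector space $V=\bigoplus_{i\in\Z_\ell}V_i$ with dimension vector $\bd=(d_i)$. Let $X$ be the space of pairs $M=(x,v)$, where $x$ is an endomorphism of $V$ of degree one and $v\in V_0$. These pairs are the representations of dimension $(1,\bd)$ of the framed cyclic quiver $\Q_\infty(\ell)$. Those with $x$ nilpotent form the \emph{enhanced cyclic nilpotent cone} $\N_\infty(\bd)$. The group $G=\prod_i\GL(V_i)$ acts on $X$, and we write $\Orb_M$ for the orbit of $M$.

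The orbits in $\N_\infty(\bd)$ were classified by Achar--Henderson \cite{AH} and Travkin \cite{Tr} for $\ell=1$, and by Johnson \cite{Joh} in general. The main theorem of Bellamy--Boos \cite{BB} (see also \cite{DGT}) says that the indecomposable nilpotent representations of dimension one at the framing vertex are indexed by partitions. As a result, the orbits $\Orb_{(\lambda;\nu)}$ are labelled by
\[
\Q(\bd)=\{(\lambda;\nu)\in\mathcal P\times\mathcal P_\ell \mid \res_\ell(\lambda)+\sres_\ell(\nu)=\bd\};
\]
the notation is recalled in section \ref{ssec:reps}. In this article we determine the closures of these orbits: which orbits they contain, what their equations are, and how singular they can be.

\subsection{The closure order}

The closure order is known for $\ell=1$ \cite[Theorem 3.9]{AH} and for $v=0$ \cite{Ke}. The general case is deferred in \cite{Joh} and is stated as a goal in the outlook of \cite{BB}. (We recall that Johnson's thesis proposes a conjectural description, but have not been able to compare it with ours.)

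For $\eps\in\{0,1\}$, let $\mathfrak m^\eps(\lambda;\nu)$ be the multiset consisting of the integer intervals
\[
[\,j-\lambda^t_j,\ \lambda_{j+\eps}-j-\eps\,]\qquad(j\ge1,\ \lambda_{j+\eps}\ge j),
\]
together with one interval $[i,i+n-1]$ for each part $n$ of each $\nu^{(i)}$. The displayed interval lists the contents of the hook of $\lambda$ with corner $(j+\eps,j)$. We identify dimension vectors with elements of $\Z[\sigma]/(\sigma^\ell-1)$, ordered coefficientwise, and record the residues of the first $k$ entries of each interval:
\[
\tau^\eps_k(\lambda;\nu)=\sum_{[c,c']\in\mathfrak m^\eps(\lambda;\nu)}\ \sum_{n=c}^{\min(c',\,c+k-1)}\sigma^n .
\]

\begin{theorem}\label{thm:order}
Let $(\kappa;\mu),(\lambda;\nu)\in\Q(\bd)$. Then $\Orb_{(\kappa;\mu)}\subseteq\Ob_{(\lambda;\nu)}$ if and only if
\[
\tau^\eps_k(\kappa;\mu)\ \ge\ \tau^\eps_k(\lambda;\nu)\qquad\text{for all }k\ge1\text{ and }\eps\in\{0,1\}.
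\]
\end{theorem}

\subsection{Singularities and equations}\label{ssec:introeq}

We deduce Theorem \ref{thm:order} from a description of the coordinate ring of $\Ob_M$. Put $t=x^\ell$, and write $\langle c\rangle\in\{0,\dots,\ell-1\}$ for the representative of $c\in\Z_\ell$. Fix $a,b\in\Z_\ell$, $j\ge0$ and $\eps\in\{0,1\}$. Let $\Sigma=\{1,\dots,j\}$ if $\eps=0$, and $\Sigma=\{0,1,\dots,j\}$ if $\eps=1$. Given $u_1,\dots,u_j\in V_a$, define vectors of $V_b$ by
\begin{equation}\label{eq:w}
w_0=x^{\langle b\rangle}v,\qquad w_i=x^{\langle b-a\rangle}u_i\quad(1\le i\le j).
\end{equation}
For $m\ge0$ we set
\begin{align*}
D^\eps_{a,b,j}(M)&=\max_{u_1,\dots,u_j}\ \dim\sum_{i\in\Sigma}\C[t]w_i,\\
E^{\eps,m}_{a,b,j}(u_1,\dots,u_j)&=\sum_{k_i\ge0,\ \sum k_i=m}\ \bigwedge_{i\in\Sigma}t^{k_i}w_i .
\end{align*}
Thus $D^\eps_{a,b,j}(M)$ is the largest dimension, at the vertex $b$, of a subrepresentation generated by $j$ vectors at the vertex $a$ (and by $v$, if $\eps=1$). Lemmas \ref{lem:legendre} and \ref{lem:hooks} compute it from the label of $M$. We regard $E^{\eps,m}_{a,b,j}$ as a $G$-equivariant polynomial map $X\to\Hom(\bigwedge^jV_a,\bigwedge^{j+\eps}V_b)$.

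\begin{theorem}\label{thm:main}
Let $M\in\N_\infty(\bd)$.
\begin{enumerate}
\item[(1)] The variety $\Ob_M$ is normal and Cohen--Macaulay, and has rational singularities.
\item[(2)] The prime ideal of $\Ob_M$ in $\C[X]$ is generated by the matrix entries of the maps $E^{\eps,m}_{a,b,j}$ with
\[
m+j+\eps>D^\eps_{a,b,j}(M).
\]
\end{enumerate}
\end{theorem}

For $\ell=1$, normality was conjectured by Achar, Henderson and Jones \cite[Conjecture 1.1]{AHJ}. They proved it for a restricted class of orbits, and proved regularity in codimension one for all orbits; see \cite{ACEST} for a recent account. For $v=0$ and $\ell=1$, part (1) is due to Kraft--Procesi \cite{KP}, and part (2) is a form of Weyman's theorem \cite{W1}. For $v=0$ and any $\ell$, part (1) also follows from Lusztig's open embedding of the orbit closure in an affine Schubert variety \cite{Lu}.

\subsection{Parabolic conjugacy classes}

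Part (1) holds without the nilpotency assumption. It also passes to the conjugacy classes of the mirabolic subgroup, which were one of the motivations of \cite{BB}.

\begin{corollary}\label{cor:all}
The following varieties are normal and Cohen--Macaulay, with rational singularities:
\begin{enumerate}
\item[(1)] the closure of any $G$-orbit in $X$;
\item[(2)] the closure of any $P$-orbit of degree one endomorphisms of $V$, where $P\subseteq G$ is the stabilizer of a line in $V_0$.
\end{enumerate}
\end{corollary}

\subsection{Outline of the article}

Section 2 collects background results, and section 3 compares the numerical invariants of an orbit. The two parts of Theorem \ref{thm:main} are proved in sections 4 and 5. Theorem \ref{thm:order} and Corollary \ref{cor:all} are deduced in section 6.

The proof is by induction on $\dim V$. Factoring $x$ through a smaller space is the idea of Kraft and Procesi \cite{KP}, and it was adapted to the enhanced cone in \cite{AHJ}. Pushing free resolutions forward from a Grassmannian is the method of Kempf, Lascoux and Weyman \cite{W1,W2}. Weight bounds that force cohomology to vanish are familiar from \cite{BLV,HL}. Our contribution is the choice of induction. We replace $V$ by $xV$ if $v\in xV$, and by $V/\ker x$ otherwise. We then find a two-sided bound on the weights of all the syzygies of $\C[\Ob_M]$ which survives both operations. This takes the place of the dimension estimates conjectured in \cite{AHJ}.

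\subsection{Outlook}

The argument uses characteristic zero throughout. It does not decide the stronger conjecture of \cite{AHJ} that their enhanced quiver varieties are normal complete intersections. The generators in Theorem \ref{thm:main} are not minimal, and it would be interesting to extract a minimal set.

\section{Theoretical background}

\subsection{Quiver representations}\label{ssec:reps}

Let $\mathcal P$ be the set of partitions and $\mathcal P_\ell$ the set of $\ell$-multipartitions $\nu=(\nu^{(0)},\dots,\nu^{(\ell-1)})$. The box $(i,j)$ has content $j-i$. One puts $\res_\ell(\lambda)=\sum_{(i,j)\in\lambda}\sigma^{j-i}$ and $\sres_\ell(\nu)=\sum_i\sigma^i\res_\ell(\nu^{(i)})$.

Let $U(i,n)$ be the representation which is zero at the framing vertex and consists of one Jordan block of size $n$, generated in degree $i$. Given $\lambda\in\mathcal P$ with $s$ diagonal boxes, let $M_\lambda$ be the pair $(x,v)$ on the space with basis
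\[
e_{j,n}\qquad(1\le j\le s,\quad j-\lambda_j^t\le n\le\lambda_j-j),
\]
where $e_{j,n}$ has degree $n$ modulo $\ell$, $xe_{j,n}=e_{j,n+1}$ and $v=\sum_je_{j,0}$. Here $e_{j,n}=0$ for $n>\lambda_j-j$. So $x$ moves along the diagonal hooks in the direction of increasing content, as in the Frobenius circle diagrams of \cite{BB}.

\begin{theorem}[Bellamy--Boos \cite{BB}]\label{thm:BB}
The $M_\lambda$, $\lambda\in\mathcal P$, represent the isomorphism classes of indecomposable nilpotent representations of $\Q_\infty(\ell)$ of dimension one at the framing vertex. Hence the orbits $\Orb_{(\lambda;\nu)}$ of
\[
M_{(\lambda;\nu)}=M_\lambda\oplus\bigoplus_{i,j}U(i,\nu^{(i)}_j),\qquad(\lambda;\nu)\in\Q(\bd),
\]
are distinct and exhaust $\N_\infty(\bd)$.
\end{theorem}

We use this result only to name the orbits.

\subsection{Group actions and singularities}\label{ssec:actions}

A variety $Y$ has \emph{rational singularities} if $R\phi_*\mathscr O_{\widetilde Y}=\mathscr O_Y$ for one, equivalently every, resolution $\phi:\widetilde Y\to Y$. It is then normal and Cohen--Macaulay \cite[Theorem 5.10]{KM}.

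Suppose that a $G$-variety $Y$ maps equivariantly to $G/L$, with fibre $F$ over the base point. Then $Y\cong G\times^LF$. In particular, $Y$ has rational singularities if and only if $F$ does. If $Y=\overline{G\cdot y}$ with $y\in F$, then $F=\overline{L\cdot y}$.

We also use the first and second fundamental theorems of invariant theory \cite{DP}. For vector spaces $B,S,T$, composition of maps induces a surjection
\[
\C[\Hom(B,T)]\longrightarrow\C[\Hom(B,S)\times\Hom(S,T)]^{\GL(S)},
\]
and its kernel is generated by the minors of size $\dim S+1$.

\subsection{Bundles on Grassmannians}

For a weakly decreasing sequence of integers $\alpha$, let $\Sch_\alpha$ denote the irreducible representation of highest weight $\alpha$. The entries of $\alpha$ lie in a given interval if and only if the entries of all weights of $\Sch_\alpha$ do. Such intervals therefore add under tensor products, and are preserved by restriction from $\GL_{n+1}$ to $\GL_n$.

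Let $\dim T=n$, and let $\mathcal S$ and $\mathcal R$ be the tautological subbundle and quotient bundle on $\Gr(r,T)$. Bott's theorem \cite[Chapter 4]{W2} computes the cohomology of $\Sch_\alpha\mathcal S^*\otimes\Sch_\eta\mathcal R^*$ from the sequence
\begin{equation}\label{eq:bott}
(\alpha,\eta)+(n-1,\dots,1,0).
\end{equation}
If \eqref{eq:bott} has a repeated entry, all cohomology vanishes. Otherwise there is exactly one non-zero group. It is $\Sch_\beta T^*$, where $\beta+(n-1,\dots,0)$ is the decreasing rearrangement of \eqref{eq:bott}, and its degree is the length of the sorting permutation.

The next lemma is a standard kind of application; compare \cite{BLV} and \cite[Chapter 6]{W2}. Let $B,S,T$ have dimensions $r+q$, $r$, $r+p$, where $p,q\ge0$. Put $\Hs=\Hom(B,S)\times\Hom(S,T)$, and let $\Hs^\circ$ be the open subset on which the map $S\to T$ is injective. Then $Z=\Hs^\circ/\GL(S)$ is the total space of $\Hom(B,\mathcal S)$ over $\Gr(r,T)$. It is closed in $\Hom(B,T)\times\Gr(r,T)$.

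\begin{lemma}\label{lem:bott}
Let $L=\Sch_\alpha S^*$, where the entries of $\alpha$ lie in $[-p,q]$, and let $\mathcal L$ be the associated bundle on $Z$.
\begin{enumerate}
\item[(a)] $H^k(Z,\mathcal L)=0$ for $k>0$.
\item[(b)] Restriction to $\Hs^\circ$ identifies $(L\otimes\C[\Hs])^{\GL(S)}$ with $H^0(Z,\mathcal L)$.
\item[(c)] $\Tor_\bullet^{\C[\Hom(B,T)]}(H^0(Z,\mathcal L),\C)$ is a sum of modules $\Sch_\beta T^*\otimes\Sch_\gamma B$, where $\beta$ has entries in $[0,q]$ and $\gamma$ has entries in $[0,p]$.
\end{enumerate}
\end{lemma}

Here and below, the module $\C$ is the residue field at the origin.

\begin{proof}
(a) The cohomology of $\mathcal L$ is that of $\Sch_\alpha\mathcal S^*\otimes\Sym(B\otimes\mathcal S^*)$ on the Grassmannian. This is a sum of bundles $\Sch_{\alpha'}\mathcal S^*$ with all entries of $\alpha'$ at least $-p$. If they are non-negative, there is only $H^0$. Otherwise $\alpha'_r+p\in\{0,\dots,p-1\}$, so \eqref{eq:bott} has a repeated entry.

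(b) We have $H^0(Z,\mathcal L)=(L\otimes\C[\Hs^\circ])^{\GL(S)}$. If $p\ge1$, the complement of $\Hs^\circ$ has codimension at least $p+1\ge2$, so $\C[\Hs^\circ]=\C[\Hs]$. If $p=0$, then $Z=\Hom(B,T)$ and $\mathcal L$ is trivial with fibre $\Sch_\alpha T^*$. The constant section $\xi$ corresponds to the function $\Sch_\alpha(g^*)\xi$ of $g\in\Hom(S,T)$. This is polynomial, because $\alpha$ has non-negative entries.

(c) The subvariety $Z\subseteq\Hom(B,T)\times\Gr(r,T)$ is cut out by a regular section of $\Hom(B,\mathcal R)$. The differentials of its Koszul complex vanish over $0\in\Hom(B,T)$. Together with (a), this gives
\[
\Tor_h(H^0(Z,\mathcal L),\C)\cong\bigoplus_k H^{k-h}\Big(\Gr(r,T),\ \Sch_\alpha\mathcal S^*\otimes{\textstyle\bigwedge^k}(B\otimes\mathcal R^*)\Big)
\]
equivariantly; see \cite[Theorem 5.1.2]{W2}. By Cauchy's formula, the exterior algebra is the sum of the $\Sch_{\eta^t}B\otimes\Sch_\eta\mathcal R^*$, over partitions $\eta$ with at most $p$ rows and at most $r+q$ columns. So $\gamma=\eta^t$ has entries in $[0,p]$. With $n=r+p$, the entries of \eqref{eq:bott} are $\alpha_k+n-k$ for $1\le k\le r$, and $\eta_k+p-k$ for $1\le k\le p$. All of these lie in $[0,n-1+q]$. Hence $\beta_n\ge0$ and $\beta_1\le q$.
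\end{proof}

\section{Combinatorial objects}

Let $M=(x,v)\in\N_\infty(\bd)$. Put $C^0=0$ and $C^1=\C[x]v$, and define
\[
r^\eps_{k,b}(M)=\dim\,(x^kV+C^\eps)_b\qquad(k\ge0,\ b\in\Z_\ell,\ \eps\in\{0,1\}).
\]
These numbers record the graded Jordan types of $V$ and $V/\C[x]v$. For $\ell=1$, this pair of Jordan types is used in \cite{AH,Tr}.

\subsection{Ranks and generated submodules}

\begin{lemma}\label{lem:legendre}
Let $c=\langle b-a\rangle$. Then
\[
D^\eps_{a,b,j}(M)=\min_{k\ge0}\big(r^\eps_{c+k\ell,\,b}(M)+jk\big).
\]
If $D^\eps_{b,b,j-1}(M)=D^\eps_{b,b,j}(M)$ for some $j\ge1$, then both equal $d_b$.
\end{lemma}

\begin{proof}
Let $\theta$ be the Jordan type of $t$ on $W=(x^cV+C^\eps)_b/C^\eps_b$, and let $e=\dim C_b^\eps$. Then
\[
r^\eps_{c+k\ell,b}(M)=e+\dim t^kW=e+\sum_i\max(\theta_i-k,0).
\]
A $\C[t]$-submodule of $W$ with $j$ generators has dimension at most $\dim t^kW+jk$, for every $k$. The sum of the $j$ largest Jordan blocks attains this bound for $k=\theta_{j+1}$. This proves the formula, and shows that $D^\eps_{a,b,j}(M)=e+\theta_1+\dots+\theta_j$. In the situation of the last claim, $\theta_j=0$ and $c=0$, so both numbers equal $e+\dim W=d_b$.
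\end{proof}

\begin{definition}
The map $E^{\eps,m}_{a,b,j}$ is \emph{admissible for $M$} if its indices satisfy $m+j+\eps>D^\eps_{a,b,j}(M)$. We write $J_M\subseteq\C[X]$ for the ideal generated by the entries of the admissible maps, and $I_M$ for the prime ideal of $\Ob_M$.
\end{definition}

Writing $R=(1-zt)^{-1}$ for a formal variable $z$, we have
\begin{equation}\label{eq:gen}
\sum_{m\ge0}E^{\eps,m}_{a,b,j}(u_1,\dots,u_j)\,z^m=\bigwedge_{i\in\Sigma}Rw_i .
\end{equation}

\begin{lemma}\label{lem:easy}
We have $J_M\subseteq I_M$. Moreover, $J_M$ contains $\tr(t^k|_{V_b})$ for all $b$ and all $k\ge1$.
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:gen} at $M$. Put $n=j+\eps$ and $W=\sum_{i\in\Sigma}\C[t]w_i$. If $n>\dim W$, then \eqref{eq:gen} is zero. Otherwise we use that $1-zt$ has determinant one on $W$. By Jacobi's formula, the minors of size $n$ of $R|_W$ are, up to sign, minors of size $\dim W-n$ of $(1-zt)|_W$. So \eqref{eq:gen} has degree at most $\dim W-n$ in $z$. Hence the admissible maps vanish at $M$, and by equivariance on $\Ob_M$.

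For the second claim take $a=b$, $\eps=0$ and $j=d_b$. Then $E^{0,m}_{b,b,j}$ is admissible for all $m\ge1$, and it is the coefficient of $z^m$ in $\det(1-zt|_{V_b})^{-1}$. Now apply Newton's identities.
\end{proof}

\subsection{Hooks}

\begin{lemma}\label{lem:hooks}
For $M=M_{(\lambda;\nu)}$, the dimension vector of $V/(x^kV+C^\eps)$ is $\tau^\eps_k(\lambda;\nu)$.
\end{lemma}

\begin{proof}
It suffices to show that $V/C^\eps$ is the sum of the $U(c,c'-c+1)$ over $[c,c']\in\mathfrak m^\eps(\lambda;\nu)$. This is clear for $\eps=0$. For $\eps=1$ we may assume that $\nu$ is empty and $\lambda$ is not.

Put $c_j=j-\lambda^t_j$ and $c'_j=\lambda_j-j$ for $1\le j\le s$, and put $c'_{s+1}=-1$. The vectors $y_j=\sum_{i\le j}e_{i,c_j}$ generate $V$ over $\C[x]$, by induction on $j$. For $n=c'_{j+1}+1\ge0$ we have
\[
x^{n-c_j}y_j=\sum_{i\le j}e_{i,n}=x^nv\in C^1 .
\]
So $V/C^1$ is a quotient of $\bigoplus_jU(c_j,c'_{j+1}-c_j+1)$. Both have dimension $|\lambda|-\lambda_1$, so they are isomorphic. Finally, the non-empty intervals $[c_j,c'_{j+1}]$ are those of $\mathfrak m^1(\lambda;\emptyset)$. This is immediate for $j<s$. For $j=s$, note that $c_s<0$ if and only if $\lambda_{s+1}=s$.
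\end{proof}

\section{The singularities of orbit closures}

\subsection{Reduction to a smaller representation}\label{ssec:reduction}

Let $M=(x,v)\in\N_\infty(\bd)$ with $V\ne0$. We define a nilpotent pair $M'$ on a graded space $V'$ of smaller dimension.
\begin{itemize}
\item \textbf{Case I:} $v\in xV$. Then $V'=xV$, and $M'$ is the restriction of $M$.
\item \textbf{Case II:} $v\notin xV$. Then $V'=V/\ker x$, and $M'$ is the pair induced by $M$.
\end{itemize}
Objects attached to $V'$ carry a prime: $X'$, $G'$, $d'_i$, and so on.

Let $B_i=V_{i-1}$ for $i\ne0$, and $B_0=V_{-1}\oplus\C$. Then $X=\prod_i\Hom(B_i,V_i)$, where the summand $\C$ accounts for $v$. Define
\[
p_i(M)=\dim V_{i+1}/xV_i,\qquad q_i(M)=\dim\ker(B_i\to V_i).
\]

\begin{lemma}\label{lem:pq}
For all $i\in\Z_\ell$ we have
\begin{align*}
p_i(M')&\le p_{i-1}(M), & q_i(M')&\le q_i(M) &&\text{in Case I},\\
p_i(M')&\le p_{i}(M), & q_i(M')&\le q_{i+1}(M) &&\text{in Case II}.
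\end{align*}
\end{lemma}

\begin{proof}
In Case I, $x$ induces a surjection $V_i/xV_{i-1}\to V'_{i+1}/xV'_i$, and the map $B'_i\to V'_i$ is a restriction of $B_i\to V_i$.

In Case II, $V'_{i+1}/xV'_i$ is a quotient of $V_{i+1}/xV_i$. Put $K=\ker x$. Since $v\notin xV$, the kernel of $B_i\to V_i$ is $K_{i-1}$ for every $i$, including $i=0$. So $B'_i=B_i/K_{i-1}$ embeds in $V_i$. This embedding takes the kernel of $B'_i\to V'_i$ into $K_i$, which has dimension $q_{i+1}(M)$.
\end{proof}

Next we relate the two orbit closures. Let $\Hs$ be the vector space of triples consisting of homogeneous maps $f:V\to V'$ and $g:V'\to V$ and a vector, as follows:
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
 & $\deg f$ & $\deg g$ & vector & $\rho:\Hs\to X$ & $\rho':\Hs\to X'$\\ \hline
Case I & $1$ & $0$ & $u'\in V'_0$ & $(gf,\,gu')$ & $(fg,\,u')$\\
Case II & $0$ & $1$ & $u\in V_0$ & $(gf,\,u)$ & $(fg,\,fu)$
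\end{tabular}
\end{center}
The last two columns define $G\times G'$-equivariant maps $\rho$ and $\rho'$. The canonical factorization of $x$ through $V'$ gives a point $h_M\in\Hs$ with $\rho(h_M)=M$ and $\rho'(h_M)=M'$.

Let $\Hs^\circ\subseteq\Hs$ be the open set where $g$ is injective (Case I), or where $f$ is surjective (Case II). The quotient $Z=\Hs^\circ/G'$ is
\begin{align*}
Z&=\{(y,u,S)\mid yV\subseteq S,\ u\in S\}&&\text{in Case I},\\
Z&=\{(y,u,K)\mid yK=0\}&&\text{in Case II}.
\end{align*}
Here $(y,u)\in X$, and $S,K\subseteq V$ are graded subspaces such that $S$ and $V/K$ have dimension vector $\bd'$. So $Z$ is a vector bundle over a product of Grassmannians, and $\rho$ induces a projective morphism $\pi:Z\to X$.

If we fix an injective $g$ (Case I), or a surjective $f$ (Case II), then $\rho'$ is a surjective linear map of the remaining variables. Hence $\rho'$ is smooth on $\Hs^\circ$. We put
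\[
Y=\big(\Hs^\circ\cap\rho'^{-1}(\Ob_{M'})\big)/G'\ \subseteq Z,
\]
with the scheme structure of the inverse image. This is a locally trivial bundle over the product of Grassmannians, and its fibre is the product of $\Ob_{M'}$ with a vector space. In particular, $Y$ is reduced and irreducible.

\begin{lemma}\label{lem:birational}
The morphism $\pi$ maps $Y$ birationally onto $\Ob_M$.
\end{lemma}

\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[$(*)$] Let $x,y$ be homogeneous endomorphisms of the same degree, with the same image $S$, and with $x|_S=y|_S$. Then $y=\gamma x\gamma^{-1}$ for a graded automorphism $\gamma$ which is the identity on $S$.
\end{itemize}
Choose a homogeneous basis of a complement to $xS$ in $S$. Choose homogeneous preimages $e_k$ of its members under $x$, and $e'_k$ under $y$. Let $K_x$ and $K_y$ be graded complements to $S\cap\ker x=S\cap\ker y$ in $\ker x$ and in $\ker y$. Then
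\[
V=S\oplus K_x\oplus\bigoplus_k\C e_k=S\oplus K_y\oplus\bigoplus_k\C e'_k .
\]
Let $\gamma$ fix $S$ pointwise, map $K_x$ to $K_y$ by a graded isomorphism, and send $e_k$ to $e'_k$. Then $y\gamma=x=\gamma x$, which proves $(*)$.

Let $Y^\circ\subseteq Y$ be the set of points at which the induced pair on $S$ (or on $V/K$) is isomorphic to $M'$, the map $y$ has rank $\dim V'$, and, in Case II, $u\notin yV$. This set is open and $G$-stable, and it contains the class of $h_M$. On $Y^\circ$ we have $S=yV$, respectively $K=\ker y$, so $\pi$ is injective there. As $\pi$ is proper and the characteristic is zero, it remains to show that $\pi(Y^\circ)\subseteq\Orb_M$.

Take a point of $Y^\circ$. Acting by $G$, we may assume that $S=xV$, respectively $K=\ker x$, and that the induced pair is equal to $M'$. In Case I we then have $u=v\in S$, and $(*)$ shows that $(y,u)\in\Orb_M$.

In Case II the transposes of $x$ and $y$ have image $K^\perp$ and agree on it. By $(*)$, the maps $x$ and $y$ are conjugate under an element $\gamma\in G$ with $(\gamma-1)V\subseteq K$. So we may assume that $y=x$ and $u-v\in K$. Neither $u$ nor $v$ lies in $xV$. We can therefore choose a linear form $\xi$ on $V$ which vanishes on $xV$ and on the $V_i$ with $i\neq0$, such that $\xi(v)=1$ and $\xi(u)\ne0$. The graded map $w\mapsto w+\xi(w)(u-v)$ commutes with $x$, has determinant $\xi(u)\neq0$, and sends $v$ to $u$.
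\end{proof}

\subsection{The weights of the syzygies}

\begin{definition}
A finite-dimensional $G$-module is \emph{$M$-bounded} if each irreducible summand has the form $\bigotimes_i\Sch_{\alpha^i}V_i^*$, where the entries of $\alpha^i$ lie in $[-p_i(M),\,q_i(M)]$.
\end{definition}

The first part of the next proposition gives Theorem \ref{thm:main}(1).

\begin{proposition}\label{prop:induction}
Let $M\in\N_\infty(\bd)$.
\begin{enumerate}
\item[(1)] $\Ob_M$ is a cone in $X$ and has rational singularities.
\item[(2)] $\Tor^{\C[X]}_\bullet(\C[\Ob_M],\C)$ is $M$-bounded.
\item[(3)] If $V\ne0$, then $\rho^*(I_M)\subseteq\rho'^*(I_{M'})\,\C[\Hs]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $V=0$ there is nothing to prove. Let $V\ne0$, and assume (1) and (2) for $M'$. Since $\Ob_{M'}$ is a cone and $G'$ is reductive, $\C[\Ob_{M'}]$ has a finite, $G'$-equivariant, minimal graded free resolution with terms $W_k\otimes\C[X']$. Here $W_0=\C$, and each $W_k\cong\Tor_k(\C[\Ob_{M'}],\C)$ is $M'$-bounded. Pull this resolution back along the smooth map $\Hs^\circ\to X'$, and descend to $Z$. We obtain a $G$-equivariant exact sequence
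\begin{equation}\label{eq:res}
0\to\mathcal W_N\to\dots\to\mathcal W_1\to\mathcal W_0=\mathscr O_Z\to\mathscr O_Y\to0,
\end{equation}
where $\mathcal W_k$ is the bundle associated with $W_k$.

The spaces $\Hs$, $Z$ and $X$ are products, over $i\in\Z_\ell$, of the corresponding spaces in Lemma \ref{lem:bott}. In Case II each has an extra factor $V_0$, which affects neither higher cohomology nor $\Tor$. The data of the $i$-th factor are as follows:
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
 & $B$ & $S$ & $T$ & $p$ & $q$\\ \hline
Case I & $B_i$ & $V'_i$ & $V_i$ & $p_{i-1}(M)$ & $q_i(M)$\\
Case II & $V_{i+1}^*$ & $(V'_i)^*$ & $V_i^*$ & $q_{i+1}(M)$ & $p_i(M)$
\end{tabular}
\end{center}
Indeed, in Case I both $V_{i-1}\to V_i$ and $B_i\to V_i$ have image $V'_i$. In Case II both $V_i\to V_{i+1}$ and $B_{i+1}\to V_{i+1}$ have kernel $V_i\cap\ker x$.

Let $\bigotimes_i\Sch_{\alpha^i}(V'_i)^*$ be a summand of some $W_k$. By Lemma \ref{lem:pq}, the entries of $\alpha^i$ lie in $[-p_{i-1}(M),q_i(M)]$ in Case I, and in $[-p_i(M),q_{i+1}(M)]$ in Case II. In Case II we have $S^*=V_i'$, so the signs are reversed when the $i$-th factor is written as $\Sch_\alpha S^*$. In both cases, then, the $i$-th factor satisfies the hypothesis of Lemma \ref{lem:bott}. By the K\"unneth formula, $\mathcal W_k$ has no higher cohomology, and
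\[
P_k:=H^0(Z,\mathcal W_k)=(W_k\otimes\C[\Hs])^{G'}.
\]
It follows from \eqref{eq:res} that $H^n(Y,\mathscr O_Y)=0$ for $n>0$, and that
\begin{equation}\label{eq:sections}
0\to P_N\to\dots\to P_1\to P_0=\C[\Hs]^{G'}\to H^0(Y,\mathscr O_Y)\to0
\end{equation}
is exact.

The map $\rho^*:\C[X]\to\C[\Hs]^{G'}$ is surjective by the first fundamental theorem. Hence $\C[X]\to H^0(Y,\mathscr O_Y)$ is surjective. Its kernel is $I_M$, because $Y$ is reduced and $\pi(Y)=\Ob_M$. Thus
\[
R\pi_*\mathscr O_Y=\mathscr O_{\Ob_M}.
\]
Now $Y$ has rational singularities, being locally the product of $\Ob_{M'}$ and a smooth variety. By Lemma \ref{lem:birational}, the composite of a resolution of $Y$ with $\pi$ is a resolution of $\Ob_M$. So $\Ob_M$ has rational singularities. It is a cone, because $Y$ is stable under scaling the fibres of the vector bundle $Z$. This proves (1).

By \eqref{eq:sections}, $\rho^*(I_M)$ is the image of $P_1\to P_0$. This proves (3).

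Also by \eqref{eq:sections}, every irreducible summand of $\Tor_\bullet(\C[\Ob_M],\C)$ occurs in some $\Tor_\bullet(P_k,\C)$. By Lemma \ref{lem:bott}(c) and the K\"unneth formula, the latter is a sum of modules of the following form:
\begin{itemize}
\item in Case I, $\bigotimes_i\Sch_{\beta^i}V_i^*\otimes\Sch_{\gamma^i}B_i$, where $\beta^i$ has entries in $[0,q_i(M)]$ and $\gamma^i$ has entries in $[0,p_{i-1}(M)]$;
\item in Case II, $\bigotimes_i\Sch_{\beta^i}V_i\otimes\Sch_{\gamma^i}V_{i+1}^*$, where $\beta^i$ has entries in $[0,p_i(M)]$ and $\gamma^i$ has entries in $[0,q_{i+1}(M)]$.
\end{itemize}
In either case $\GL(V_i)$ acts on just two tensor factors. Written in terms of $V_i^*$, the weights of one have entries in $[0,q_i(M)]$, and those of the other have entries in $[-p_i(M),0]$. This proves (2).
\end{proof}

\section{The equations of orbit closures}

We now prove Theorem \ref{thm:main}(2), which says that $I_M=J_M$. Keep the notation of section \ref{ssec:reduction}, with one change. In this section $(x,v)$ and $(x',v')$ denote variable points of $X$ and $X'$, and also their pull-backs under $\rho$ and $\rho'$. On $\Hs$ we have
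\[
x=gf,\qquad x'=fg,\qquad gx'=xg,\qquad gv'=x^{\deg g}v .
\]
We regard $E'^{\,\eps,m}_{a,b,j}$ as a tensor with $j$ alternating \emph{inputs} from $V'_a$ and $j+\eps$ alternating \emph{outputs} in $V'_b$.

\subsection{Operations on admissible maps}

\begin{lemma}\label{lem:contract}
Let $E'=E'^{\,\eps,m}_{a,b,j}$ be admissible for $M'$, with $j\ge1$.
\begin{enumerate}
\item[(a)] If $a=b$, then contracting an input of $E'$ with an output gives, up to sign,
\[
(d'_b+1-m-j-\eps)\,E'^{\,\eps,m}_{b,b,j-1}+\sum_{k=1}^m\tr(t'^k|_{V'_b})\,E'^{\,\eps,m-k}_{b,b,j-1}.
\]
In the first term, either the scalar is zero or the map is admissible for $M'$.
\item[(b)] If $a=0$, then inserting $v'$ in an input of $E'$ gives either zero or, up to sign, a map which is admissible for $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use \eqref{eq:gen} on $V'$, with $R=(1-zt')^{-1}$ acting on $V'_b$. Let $\omega=\bigwedge_{i\in\Sigma\setminus\{j\}}Rw'_i$. Contracting the last input with the last output gives
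\[
(\tr R)\,\omega-\sum_{i\in\Sigma\setminus\{j\}}\big(\omega\text{ with }Rw'_i\text{ replaced by }R^2w'_i\big).
\]
Since $R^2=R+z\,dR/dz$, this equals $\big(\tr R-(j+\eps-1)-z\,d/dz\big)\omega$. The coefficient of $z^m$ is the stated expression.

Write $D_j=D^\eps_{b,b,j}(M')$, so that $m+j+\eps-1\ge D_j\ge D_{j-1}$. If $E'^{\,\eps,m}_{b,b,j-1}$ is not admissible, both inequalities are equalities. By Lemma \ref{lem:legendre} the common value is $d'_b$, so the scalar vanishes.

(b) If $\eps=1$, then \eqref{eq:gen} acquires two equal factors, and we get zero. If $\eps=0$, we get $\pm E'^{\,1,m}_{0,b,j-1}$. This is admissible, because $D^1_{0,b,j-1}(M')\le D^0_{0,b,j}(M')$.
\end{proof}

The remaining operation is to compose all inputs with $f$ and all outputs with $g$. Put $\tilde a=a-\deg f$ and $\tilde b=b+\deg g$. For $u_1,\dots,u_j\in V_{\tilde a}$, define vectors of $V_{\tilde b}$ by
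\[
\tilde w_0=x^{\langle b\rangle+\deg g}v,\qquad \tilde w_i=x^{\langle b-a\rangle+1}u_i\quad(1\le i\le j),
\]
and let $\widetilde E$ be the polynomial map on $X$ given by
\[
\widetilde E(u_1,\dots,u_j)=\sum_{k_i\ge0,\ \sum k_i=m}\ \bigwedge_{i\in\Sigma}t^{k_i}\tilde w_i .
\]
Let $w'_i$ be the vectors \eqref{eq:w} formed in $V'$ from $fu_1,\dots,fu_j$. On $\Hs$ we have $gw'_i=\tilde w_i$ and $gt'=tg$. Therefore
\begin{equation}\label{eq:dress}
\big({\textstyle\bigwedge^{j+\eps}}g\big)\,E'^{\,\eps,m}_{a,b,j}(fu_1,\dots,fu_j)=\rho^*\widetilde E(u_1,\dots,u_j).
\end{equation}

\begin{lemma}\label{lem:dress}
If $E'^{\,\eps,m}_{a,b,j}$ is admissible for $M'$, then the entries of $\widetilde E$ lie in $J_M$.
\end{lemma}

\begin{proof}
Let $w_i$ be the vectors \eqref{eq:w} formed from $u_1,\dots,u_j$ and the vertices $\tilde a,\tilde b$. Let $\Omega\subseteq\Sigma$ be the set of $i$ for which the exponent of $x$ in the definition of $\tilde w_i$ equals $\ell$. Since $\tilde b-\tilde a=b-a+1$, we have $\tilde w_i=tw_i$ for $i\in\Omega$, and $\tilde w_i=w_i$ otherwise. So $\widetilde E(u_1,\dots,u_j)$ is the sum of the $\bigwedge_{i\in\Sigma}t^{k_i}w_i$ with $\sum k_i=m+|\Omega|$ and with $k_i\ge1$ for all $i\in\Omega$. By inclusion--exclusion, it equals
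\[
\sum_{A\subseteq\Omega}\pm\Big(\bigwedge_{i\in A}w_i\Big)\wedge\Big(\sum_{\sum k_i=m+|\Omega|}\ \bigwedge_{i\in\Sigma\setminus A}t^{k_i}w_i\Big).
\]
The second bracket is a value of $E^{\eps_A,\,m+|\Omega|}_{\tilde a,\tilde b,j_A}$. Here $\eps_A=1$ if and only if $0\in\Sigma\setminus A$, and $j_A+\eps_A=|\Sigma|-|A|$. It suffices to show that this map is admissible for $M$.

At the point $h_M\in\Hs$, and for any choice of the $u_i$, we have
\[
\sum_{i\in\Sigma\setminus A}\C[t]w_i\ \subseteq\ \sum_{i\in\Omega\setminus A}\C w_i+g\Big(\sum_{i\in\Sigma}\C[t']w'_i\Big).
\]
Hence
\[
D^{\eps_A}_{\tilde a,\tilde b,j_A}(M)\le|\Omega|-|A|+D^\eps_{a,b,j}(M')<|\Omega|-|A|+m+|\Sigma| .
\]
The right-hand side is $(m+|\Omega|)+j_A+\eps_A$, as required.
\end{proof}

\subsection{Generators of the ideal}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Lemma \ref{lem:easy}, we need only show that $I_M\subseteq J_M$. This is clear for $V=0$. Let $V\ne0$, and assume that $I_{M'}=J_{M'}$. It suffices to prove that
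\[
\ker\rho^*\subseteq J_M\qquad\text{and}\qquad\rho^*(I_M)\subseteq\rho^*(J_M).
\]

By the second fundamental theorem, $\ker\rho^*$ is generated by the minors of size $d'_a+1$ of the maps $B_a\to V_a$ (Case I), or $V_a\to V_{a+1}$ (Case II), for $a\in\Z_\ell$. Take $b=a$, $m=0$ and $j+\eps=d'_a+1$. These indices are admissible for $M'$. For $\eps=0$ we get $\widetilde E=xu_1\wedge\dots\wedge xu_j$. For $\eps=1$ and $a=0$, in Case I, we get $\widetilde E=v\wedge xu_1\wedge\dots\wedge xu_j$. The entries of these maps include all the required minors, which therefore lie in $J_M$ by Lemma \ref{lem:dress}.

Now let $\phi\in I_M$. By Proposition \ref{prop:induction}(3) and the induction hypothesis, $\rho^*\phi$ is a finite sum of pairings $(E',\psi)$. Here $E'=E'^{\,\eps,m}_{a,b,j}$ is admissible for $M'$, and
\[
\psi:\Hs\to(V'_a)^{\otimes j}\otimes\big((V'_b)^*\big)^{\otimes(j+\eps)}
\]
is polynomial. Since $\rho^*\phi$ is $G'$-invariant and $E'$ is equivariant, the Reynolds operator lets us assume that each $\psi$ is $G'$-equivariant.

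View $\psi$ as an invariant function on $\Hs\times((V'_a)^*)^j\times(V'_b)^{j+\eps}$ which is linear in each extra argument. By the first fundamental theorem, it is a polynomial in the pairings between the vectors and covectors of the spaces $V'_i$. So $(E',\psi)$ is a $\C[\Hs]^{G'}$-linear combination of functions obtained from $E'$ in three steps:
\begin{enumerate}
\item[(i)] if $a=b$, contract some inputs with outputs;
\item[(ii)] in Case I with $a=0$, insert $v'$ in some inputs;
\item[(iii)] insert vectors $fu$, with $u\in V$ constant, in the remaining inputs, and apply covectors $\xi\circ g$, with $\xi\in V^*$ constant, to the remaining outputs.
\end{enumerate}

As $\rho^*$ maps onto $\C[\Hs]^{G'}$, the image $\rho^*(J_M)$ is an ideal of this ring. By Lemma \ref{lem:easy}, it contains $\tr(t'^k|_{V'_b})=\tr(t^k|_{V_{\tilde b}})$ for all $k\ge1$. Applying Lemma \ref{lem:contract} repeatedly, we see that each of the above functions is congruent, modulo $\rho^*(J_M)$, to zero or to a scalar multiple of a function obtained from an admissible map by step (iii) alone. Such a function lies in $\rho^*(J_M)$, by \eqref{eq:dress} and Lemma \ref{lem:dress}. Hence $\rho^*\phi\in\rho^*(J_M)$.
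\end{proof}

\section{The closure order and other orbits}

\subsection{Degenerations}

We first describe the closure order without reference to labels.

\begin{theorem}\label{thm:deg}
For $M,N\in\N_\infty(\bd)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $N\in\Ob_M$.
\item[(b)] $r^\eps_{k,b}(N)\le r^\eps_{k,b}(M)$ for all $\eps,k,b$.
\item[(c)] $D^\eps_{a,b,j}(N)\le D^\eps_{a,b,j}(M)$ for all $\eps,a,b,j$.
\item[(d)] For every representation $U=U(i,k)$ of $\Q_\infty(\ell)$, we have
\begin{align*}
\dim\Hom(U,M)&\le\dim\Hom(U,N),\\
\dim\Hom(M,U)&\le\dim\Hom(N,U).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Each $r^\eps_{k,b}$ is the rank of a matrix whose entries are polynomial functions on $X$. So (a) implies (b). By Lemma \ref{lem:legendre}, (b) implies (c). If (c) holds, then every map which is admissible for $M$ is admissible for $N$. Thus $I_M=J_M\subseteq J_N=I_N$, which gives (a).

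Finally, $\Hom(U(i,k),M)$ is the kernel of $x^k$ on $V_i$, while $\Hom(M,U(i,k))$ is dual to $(V/(x^kV+C^1))_{i+k-1}$. So (d) is a restatement of (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Lemma \ref{lem:hooks}, the coefficient of $\sigma^b$ in $\tau^\eps_k(\lambda;\nu)$ is $d_b-r^\eps_{k,b}(M_{(\lambda;\nu)})$. Now use the equivalence of (a) and (b).
\end{proof}

\begin{example}
Let $\ell=2$ and $\bd=(2,2)$. The indecomposable representations in $\N_\infty(\bd)$ correspond to the five partitions of $4$:
\[
\begin{array}{c|c|c}
\lambda&\mathfrak m^0(\lambda;\emptyset)&\mathfrak m^1(\lambda;\emptyset)\\ \hline
(4)&[0,3]&\emptyset\\
(3,1)&[-1,2]&[-1,-1]\\
(2,2)&[-1,1],\ [0,0]&[-1,0]\\
(2,1,1)&[-2,1]&[-2,-1]\\
(1,1,1,1)&[-3,0]&[-3,-1]
\end{array}
\]
The strict closure relations among these orbits are
\[
(2,1,1)<(4),\quad(2,2)<(4),\quad(2,2)<(3,1),\quad(1,1,1,1)<(3,1).
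\]
The orbits of $(2,2)$ and $(2,1,1)$ are incomparable, since $\tau^1_1$ takes the values $\sigma$ and $1$ on them. For $\ell=1$, on the other hand, $(2,2)<(2,1,1)$.
\end{example}

\subsection{Arbitrary orbits and parabolic conjugacy classes}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We use the facts on associated bundles from section \ref{ssec:actions}.

(1) Let $M=(x,v)\in X$, and let $V=\bigoplus_cV^c$ be the decomposition into generalized eigenspaces of $t$. Each $V^c$ is graded and $x$-stable. It carries a pair $M^c$, given by the restriction of $x$ and the component $v^c$ of $v$. Let $L=\prod_cG^c\subseteq G$ be the stabilizer of the decomposition. The characteristic polynomial of $t$ on each $V_i$ is constant on $\Ob_M$. So the projections onto the generalized eigenspaces are given on $\Ob_M$ by fixed polynomials in $t$, and they define an equivariant morphism $\Ob_M\to G/L$. Its fibre is $\prod_c\Ob_{M^c}$. The factor with $c=0$ is covered by Theorem \ref{thm:main}(1).

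For $c\ne0$, all arrows of the cycle are invertible on $\Ob_{M^c}$. The first $\ell-1$ arrows define an equivariant morphism to $G^c/\GL(V^c_0)$, where $\GL(V^c_0)$ is embedded diagonally by means of $x$. The fibre is the closure of the $\GL(V_0^c)$-orbit of $(t|_{V^c_0},v^c)$. Subtracting $c$ from the endomorphism identifies it with a nilpotent orbit closure for $\ell=1$, so Theorem \ref{thm:main}(1) applies again.

(2) Let $v$ span the line, and let $P'\subseteq P$ be the stabilizer of $v$. The group $P$ is generated by $P'$ and the scalars of $V$, so $P\cdot x=P'\cdot x$ for every $x$. The open subset of $\Ob_{(x,v)}$ on which the vector is non-zero maps to $V_0\smallsetminus\{0\}=G/P'$, with fibre $\overline{P\cdot x}$. So (2) follows from (1).
\end{proof}

\end{document}
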